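# Short proofs of Faifman's uncertainty and quasianalyticity theorems on Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faifman proved that a nonzero distribution supported at one point of a real Grassmannian has spectrum of density one. He deduced that, in rank at least two, a nonzero cosine transform can neither be supported in an open Schubert cell nor vanish exponentially at its boundary. We give short, independent proofs of both theorems. The first tests the distribution against one explicit function of each O(n)-type. The second uses a constant-coefficient equation that cosine transforms satisfy in the affine chart. We also recover the extensions to Radon transforms, α-cosine transforms and GL(n)-modules. The proofs give stronger statements and answer three questions of Faifman.

## 1. Introduction

### Setting

Let $G=\mathrm{Gr}_k(\mathbb R^n)$ with $1\le k\le n-1$, and let $\kappa=\min(k,n-k)$. Functions are regarded as distributions through the invariant probability measure $dE$. Put

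$$\Lambda=\{\lambda\in(2\mathbb Z)^\kappa:\lambda_1\ge\dots\ge\lambda_\kappa\ge0\},\qquad \Lambda(m)=\{\lambda\in\Lambda:\lambda_1+\dots+\lambda_\kappa\le 2m\}.$$

Classically, $L^2(G)=\bigoplus_{\lambda\in\Lambda}V_\lambda$, where $V_\lambda$ is the irreducible $\mathrm O(n)$-module containing the $\mathrm{SO}(n)$-highest weight vectors of weight $(\lambda,0,\dots,0)$. When $n=2\kappa$, both signs of $\lambda_\kappa$ belong to the same $V_\lambda$; see [AGS, §6]. Each $V_\lambda$ is closed under complex conjugation.

The *spectrum* $\operatorname{Spec}f$ of a distribution $f$ is the set of $\lambda$ for which its $V_\lambda$-component is nonzero. Equivalently, $f$ does not annihilate $V_\lambda$. A set $A\subset\Lambda$ is *co-sparse* if $|A\cap\Lambda(m)|/|\Lambda(m)|\to1$.

Fix $E_0\in G$. The corresponding open Schubert cell and its complement are

$$\Sigma=\{E:E\cap E_0^\perp=0\},\qquad \Xi=G\setminus\Sigma .$$

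A smooth function *vanishes exponentially at* $\Xi$ if $|f(E)|\le Ce^{-a/\operatorname{dist}(E,\Xi)}$ for some $C,a>0$.

Let $|\cos(E,E')|$ be the factor by which the orthogonal projection $E\to E'$ multiplies volume. The cosine transform is

$$\mathcal Ch(E')=\int_G|\cos(E,E')|\,h(E)\,dE.$$

The $\alpha$-cosine transform $S_\alpha$ has kernel $|\cos|^\alpha$ for $\operatorname{Re}\alpha>-1$. For other $\alpha$ it is the leading Laurent coefficient of the meromorphic continuation. The Radon transform $\mathcal R_{p,k}h(E)$ is the mean of $h$ over the $p$-planes contained in, or containing, $E$. All these operators preserve smoothness and extend by duality to weakly continuous operators on distributions.

### Previous results

The two main theorems of Faifman [F] are the following.

* **Uncertainty.** A nonzero distribution supported at a point has co-sparse spectrum. If $\kappa=1$, its spectrum is co-finite.
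* **Quasianalyticity.** Let $\kappa\ge2$. If $\mathcal Ch$ is supported in $\Sigma$, or is smooth and vanishes exponentially at $\Xi$, then $\mathcal Ch=0$.

The proof of the first represents the distribution by an element of $U(\mathfrak{so}_n)$. It applies this element to zonal harmonics and averages over the stabilizer, obtaining a PDE for generalized Jacobi polynomials. It concludes with a bound on the number of polynomial solutions of a PDE, whose proof is credited to J. Bernstein.

The second theorem is deduced from the first. The deduction uses $\mathrm{GL}_n$-equivariance, a rescaling analysis of several pages, closedness of the range of $\mathcal C$, and the Alesker–Bernstein description of that range [AB]. I know of no other proof of either theorem.

### What is new

The main contribution is a direct proof of each theorem that uses none of those ingredients. The same arguments give the following stronger forms.

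**Theorem 1.** *Let $f\ne0$ be a distribution of order $N$ supported at one point of $G$. Then $\Lambda\setminus\operatorname{Spec}f$ lies in the zero set of a polynomial of degree exactly $N$, and*

$$\frac{|\Lambda(m)\setminus\operatorname{Spec}f|}{|\Lambda(m)|}\le\frac{(\kappa!)^2N}{m+1}.$$

*In particular, $\operatorname{Spec}f$ is co-sparse. If $\kappa=1$, it omits at most $N$ types.*

For $m\ge1$, consider the following condition on a distribution $f$.

> $(\mathrm V_m)$ Either $\operatorname{supp}f\subset\Sigma$, or $f$ is smooth and all its derivatives of order less than $m$ vanish on $\Xi$.

Exponential vanishing implies $(\mathrm V_m)$ for every $m$.

**Theorem 2.** *Let $2\le k\le n-2$, and let $h$ be a distribution on $G$. If $\mathcal Ch$ satisfies $(\mathrm V_3)$, then $\mathcal Ch=0$. The number $3$ cannot be replaced by $2$.*

Faifman asked whether vanishing to infinite order on $\Xi$ is enough, and whether vanishing on $\Xi$ alone is enough [F, §6.4]. By Theorem 2, the answers are yes and no.

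Sections 2–4 prove Theorems 1 and 2. Section 5 recovers the quasianalyticity theorems of [F] for $S_\alpha$, for $\mathcal R_{p,k}$ and for general modules. Section 6 answers the question in [F, §6.4] about finite supports. I do not revisit the deduction of the geometric corollaries in [F], or its examples for the values of $\alpha$ at which quasianalyticity fails.

### Sources

Highest weight vectors built from minors go back to Strichartz [St] and Grinberg [Gr]. Determinantal equations for Radon transforms go back to John [J]. Formula (6) below is a form of Cayley's identity. An equation for the cosine transform is natural in view of the small size of its range [AB]; here one is derived by direct calculation. The rescaling idea in Theorem 6 is Faifman's.

## 2. Coordinates

Choose orthonormal bases $(e_a)$ of $E_0$ and $(e'_a)$ of $E_0^\perp$. The cell $\Sigma$ consists of the graphs $E_X$ of the maps

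$$X\in M=\operatorname{Hom}(E_0,E_0^\perp)=\mathbb R^{(n-k)\times k}.$$

The orthogonal projection onto $E_X$ is

$$P_{E_X}=\begin{pmatrix}I\\X\end{pmatrix}(I+X^TX)^{-1}\begin{pmatrix}I&X^T\end{pmatrix}=\begin{pmatrix}I&X^T\\X&0\end{pmatrix}+O(|X|^2).\tag{1}$$

Let $T:V\to V'$ be a linear isomorphism of Euclidean spaces, and let $J_T(L)$ be its volume distortion on a $p$-plane $L$. The induced map of Grassmannians acts on the tangent space $\operatorname{Hom}(L,V/L)$ by conjugation. Its Jacobian at $L$ is therefore

$$|\det T|^p\,J_T(L)^{-\dim V}.\tag{2}$$

Put $c(E)=|\cos(E,E_0)|$ and $c(X)=c(E_X)$. Applying (2) to the shears that translate $M$ gives the second of the formulas

$$c(X)=\det(I+X^TX)^{-1/2},\qquad dE=\mathrm{const}\cdot c(X)^n\,dX.\tag{3}$$

Finally, we use principal angles. For suitable bases $(e_a),(e'_a)$ and some $\beta\in[0,\pi/2]^\kappa$, any given $E\in G$ has the form

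$$E=\operatorname{span}\big(\sin\beta_a\,e_a+\cos\beta_a\,e'_a\ \ (a\le\kappa),\quad e_a\ \ (\kappa<a\le k)\big).\tag{4}$$

Then $c(E)=\prod\sin\beta_a$, and $E\in\Xi$ exactly when some $\beta_a=0$. If $E=E_X$, the numbers $\cot\beta_a$ are the singular values of $X$.

## 3. Proof of Theorem 1

Take $E_0$ to be the support of $f$, and give $M$ the inner product $\operatorname{tr}(X^TY)$. Then

$$\langle f,u\rangle=p(\partial)\,u(E_X)\big|_{X=0}$$

for a polynomial $p$ of degree $N$ on $M$ [H, Theorem 2.3.4]. Its top homogeneous part $p_N$ is nonzero at some point of $M$. By the singular value decomposition, we can choose the bases so that this point is a diagonal matrix. Thus *$p_N$ does not vanish identically on diagonal matrices.*

**Test functions.** Put $z_a=e_a+ie'_a$ for $a\le\kappa$. With the convention $\lambda_{\kappa+1}=0$, define

$$\Delta_j(E)=\det\big(z_a^TP_Ez_b\big)_{a,b\le j},\qquad \varphi_\lambda=\prod_{j=1}^\kappa\Delta_j^{(\lambda_j-\lambda_{j+1})/2}.$$

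We check that $\varphi_\lambda\in V_\lambda$. The vector $w=z_1\wedge\dots\wedge z_j$ is the standard highest weight vector of $\bigwedge^j\mathbb C^n$, of weight $(1^j,0,\dots,0)$. The function $\Delta_j(E)=w^T(\bigwedge^jP_E)w$ depends linearly and equivariantly on $w\otimes w$, and $\Delta_j(E_0)=1$. So $\Delta_j$ is a highest weight vector of weight $(2^j,0,\dots,0)$. By the Leibniz rule, $\varphi_\lambda$ is a highest weight vector of weight $\lambda$.

**The pairing is a polynomial in $\lambda$.** By (1),

$$\Delta_j(E_X)=1+2i(x_{11}+\dots+x_{jj})+O(|X|^2).$$

Put $\Delta_0=1$. Near $X=0$ we then have

$$\varphi_\lambda=e^{\lambda\cdot\ell},\qquad \ell_a=\tfrac12\log(\Delta_a/\Delta_{a-1})=ix_{aa}+O(|X|^2).$$

Since $\ell(0)=0$, only the first $N+1$ terms of the exponential series contribute to the pairing:

$$\langle f,\varphi_\lambda\rangle=\sum_{j=0}^N\frac1{j!}\,p(\partial)(\lambda\cdot\ell)^j\Big|_{X=0}=:Q(\lambda).\tag{5}$$

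This is a polynomial of degree at most $N$. Its part of degree $N$ is $i^Np_N(\operatorname{diag}\lambda)$, which is not identically zero. Since $\varphi_\lambda\in V_\lambda$, the polynomial $Q$ vanishes on $\Lambda\setminus\operatorname{Spec}f$.

**Counting.** For a finite set $S$, a nonzero polynomial of degree $N$ has at most $N|S|^{\kappa-1}$ zeros in $S^\kappa$. This is the Schwartz–Zippel bound, and it follows by induction on $\kappa$. Indeed, let $d$ be the degree in the last variable. The leading coefficient vanishes on at most $(N-d)|S|^{\kappa-2}$ of the lines in that direction, and every other line contains at most $d$ zeros.

Taking $S=\{0,2,\dots,2m\}$ gives

$$|\Lambda(m)\setminus\operatorname{Spec}f|\le N(m+1)^{\kappa-1}.$$

Sorting tuples gives

$$|\Lambda(m)|\ge\frac1{\kappa!}\binom{m+\kappa}{\kappa}\ge\frac{(m+1)^\kappa}{(\kappa!)^2}.$$

All the assertions follow. ∎

## 4. Proof of Theorem 2

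For $1\le r\le\kappa$, let

$$D_r=\det(\partial/\partial x_{ab})_{a,b\le r}.$$

This operator on $M$ has constant coefficients and involves only the upper left $r\times r$ corner $Y$ of $X$.

**Lemma 3.** *If $\kappa\ge2$, then $D_2^3(c^{-1}\mathcal Ch)=0$ on $M$ for every distribution $h$.*

*Proof. Step 1: $D_2^3|\det Y|=0$ on $\mathbb R^{2\times2}$.* Write $q=\det Y$. For a function $\psi(t)$ of one variable, the chain rule gives

$$D_2(\psi\circ q)=q\,\psi''(q)+2\psi'(q)=(t\psi)''\circ q.\tag{6}$$

On $\{Y\neq0\}$ the map $q$ is a submersion, so there (6) also holds for distributions $\psi$ [H, §6.1]. The operation $\psi\mapsto(t\psi)''$ sends

$$|t|\ \mapsto\ 2\operatorname{sgn}t\ \mapsto\ 4\delta\ \mapsto\ 0 .$$

Hence $D_2^3|q|$ is supported at the origin of $\mathbb R^4$. It is homogeneous of degree $-4$, so it equals $a\delta_0$ for a constant $a$. Exchanging the rows of $Y$ preserves $|q|$ and $\delta_0$ but changes the sign of $D_2^3$. Thus $a=0$.

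*Step 2: $D_2^3|\det(A+BX)|=0$ on $M$ for all $A\in\mathbb R^{k\times k}$ and $B\in\mathbb R^{k\times(n-k)}$.* By Fubini's theorem we may fix the entries of $X$ outside $Y$. The columns of $A+BX$ then have the form

$$a_1+y_{11}b_1+y_{21}b_2,\qquad a_2+y_{12}b_1+y_{22}b_2,\qquad a_3,\ \dots,\ a_k,$$

with constant vectors $a_j,b_j\in\mathbb R^k$.

Suppose $b_1,b_2,a_3,\dots,a_k$ is a basis. Expanding the columns in it gives $\det(A+BX)=\gamma\det(Y+Y_0)$ with $\gamma$ and $Y_0$ constant, so Step 1 applies. The general case follows by perturbing the vectors, because the equation passes to locally uniform limits.

*Step 3.* Let the rows of $(A_E\ \ B_E)$ be an orthonormal basis of $E$. Then $|\cos(E,E_X)|=c(X)\,|\det(A_E+B_EX)|$. For smooth $h$ this gives

$$c(X)^{-1}\,\mathcal Ch(E_X)=\int_G|\det(A_E+B_EX)|\,h(E)\,dE .$$

Step 2 and Fubini's theorem prove the lemma for such $h$. The general case follows because smooth functions are weakly dense in the distributions. ∎

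**Lemma 4.** *Let $1\le r\le\kappa$, and let $\alpha>-r$ be an integer. Suppose that $f$ satisfies $(\mathrm V_{\alpha+r})$ and that $F=c^{-\alpha}f|_\Sigma$ is annihilated by a power of $D_r$. Then $f=0$.*

*Proof.* Suppose first that $\operatorname{supp}f\subset\Sigma$. Then $F$ has compact support in $M$, so its Fourier transform $\widehat F$ is continuous. The equation says that a nonzero polynomial times $\widehat F$ vanishes. Hence $F=0$, and so $f=0$.

Now suppose that $f$ is smooth and its derivatives of order less than $m=\alpha+r$ vanish on $\Xi$. As a function of $\beta$ in (4), $f$ vanishes to order $m$ on each hyperplane $\beta_a=0$. Taylor's formula in each variable in turn gives $|f|\le C\prod\beta_a^m$. The constant is uniform because the bases range over a compact set. Thus $|f|\le C'c^m$ and $|F|\le C'c^r$.

By the Cauchy–Binet formula, $\det(I+X^TX)\ge\det(I+Y^TY)$. Therefore

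$$|F(X)|^2\le C'^2\det(I+Y^TY)^{-r}.$$

The right side is integrable in $Y$, by (3) applied to $\mathrm{Gr}_r(\mathbb R^{2r})$. So when the entries outside $Y$ are fixed, $F$ is an $L^2$ function of $Y$ annihilated by a power of $D_r$. Its Fourier transform vanishes almost everywhere. Hence $F=0$, and $f=0$ by continuity. ∎

Lemma 3 and Lemma 4, with $\alpha=1$ and $r=2$, prove the first assertion of Theorem 2. This completes the proof of both of Faifman's main theorems.

**Sharpness.** Only here do we use the range theorem [AB, Theorem 1.2]: $\mathcal C$ acts on $V_\lambda$ by a nonzero scalar exactly when $\lambda_2\le2$.

We have $c(E)^2=w^T(\bigwedge^kP_E)w$ with $w=e_1\wedge\dots\wedge e_k$. So $c^2$ lies in an equivariant image of $\bigwedge^k\mathbb C^n\otimes\bigwedge^k\mathbb C^n$. All weights of this module have entries of absolute value at most $2$. Thus $c^2\in\bigoplus_{\lambda_1\le2}V_\lambda$, and $c^2=\mathcal Ch$ for a smooth $h$. The function $c^2$ is smooth, nonnegative and zero on $\Xi$, so it satisfies $(\mathrm V_2)$. ∎

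## 5. The other quasianalyticity theorems

Faifman proves the next theorem under the hypothesis of support in $\Sigma$ or exponential vanishing.

**Theorem 5.** *Let $h$ be a distribution. Then $f=0$ in each of the following cases.*

1. *$f=S_\alpha h$ satisfies $(\mathrm V_{\alpha+2})$, where $\kappa\ge2$ and $\alpha\ge0$ is an integer.*
2. *$f=\mathcal R_{p,k}h$ satisfies $(\mathrm V_1)$, where $\dim\mathrm{Gr}_p(\mathbb R^n)<\dim G$.*
3. *$f=S_{-p}h$ satisfies $(\mathrm V_1)$, where $p$ is an integer and $1\le p<\kappa$.*

*Proof.* (1) We claim that $D_2^{\alpha+2}|\det Y|^\alpha=0$. For even $\alpha$ this holds by degree.

For odd $\alpha$, the operation $\psi\mapsto(t\psi)''$ sends $t^j\operatorname{sgn}t$ to $j(j+1)t^{j-1}\operatorname{sgn}t$ when $j\ge1$. So $\alpha+2$ applications annihilate $|t|^\alpha$. Thus $D_2^{\alpha+2}|\det Y|^\alpha$ is again supported at $0$, homogeneous of degree $-4$, and odd under the row exchange. It therefore vanishes.

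Steps 2 and 3 of Lemma 3 now give $D_2^{\alpha+2}(c^{-\alpha}f)=0$, and Lemma 4 applies.

(2) Taking orthogonal complements carries open Schubert cells to open Schubert cells, so we may assume $p<k$. The dimension hypothesis then says that $p<\kappa$.

Let $h$ be smooth. For an $n\times p$ matrix $v$ of rank $p$, put $\tilde h(v)=\det(v^Tv)^{-k/2}h(\operatorname{span}v)$. Apply (2) to the isomorphism $\binom IX:\mathbb R^k\to E_X$. This gives

$$c(X)^p\,\mathcal R_{p,k}h(E_X)=\int_{\mathrm{Gr}_p(\mathbb R^k)}\tilde h\begin{pmatrix}u\\Xu\end{pmatrix}dL,$$

where the columns of the $k\times p$ matrix $u$ are an orthonormal basis of $L$.

On functions of $w=Xu$ we have

$$\partial/\partial x_{ab}=\sum_{j\le p}u_{bj}\,\partial/\partial w_{aj}.$$

This matrix of commuting operators is a product of two matrices with inner dimension $p$, so its minors of size $p+1$ vanish. Hence $D_{p+1}(c^p\mathcal R_{p,k}h)=0$. By density this holds for all distributions $h$. Now apply Lemma 4 with $\alpha=-p$ and $r=p+1$.

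(3) As in [F], we use the identification in [AGS, Theorem 5.1]: for $1\le p<\kappa$,

$$S_{-p}h(E)=\mathrm{const}\cdot(\mathcal R_{p,n-k}\mathcal R_{k,p}h)(E^\perp).$$

So this case follows from case (2). ∎

For $\alpha\in\mathbb C$, let $\mathrm{GL}_n(\mathbb R)$ act on distributions by

$$\pi_\alpha(g)f(E)=J_{g^{-1}}(E)^\alpha f(g^{-1}E).$$

This is the action on sections of the bundle of $\alpha$-densities on $E$, written in the Euclidean trivialization. The following is [F, Theorem 4.2]. We keep Faifman's idea of shrinking $f$ to a point. In the affine chart it reduces to Taylor's formula.

**Theorem 6.** *Let $W$ be a closed $\pi_\alpha$-invariant space of distributions whose set of $\mathrm O(n)$-types is not co-sparse. If $f\in W$ is supported in $\Sigma$, or is smooth and vanishes exponentially at $\Xi$, then $f=0$.*

*Proof.* Suppose $f\ne0$, and let $F=c^{-\alpha}f|_\Sigma$. By (4),

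$$\operatorname{dist}(E_X,\Xi)\le\min_a\beta_a\le1/\|X\|_{\mathrm{op}}.$$

So $F$ is either compactly supported or exponentially decreasing. In both cases $\widehat F$ is real analytic and nonzero. Hence some moment $\mu_\gamma=\langle F,X^\gamma\rangle$ is nonzero. Let $N$ be the least degree of such a moment.

Let $g_t=P_{E_0}+tP_{E_0^\perp}$. Since $J_{g_t^{-1}}(E_X)=c(X)/c(X/t)$, the operator $\pi_\alpha(g_t)$ replaces $F(X)$ by $F(X/t)$.

For $u\in C^\infty(G)$, put $U(X)=\mathrm{const}\cdot c(X)^{n+\alpha}u(E_X)$, with the constant from (3). Every derivative of $U$ grows at most polynomially. This follows from (1) and (3), since $u$ is a smooth function of the bounded matrix $P_E$. Taylor's formula gives, as $t\downarrow0$,

$$t^{-N-\dim M}\langle\pi_\alpha(g_t)f,u\rangle=t^{-N}\langle F,U(t\,\cdot)\rangle\longrightarrow\sum_{|\gamma|=N}\frac{\mu_\gamma}{\gamma!}\,\partial^\gamma U(0).$$

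Indeed, the terms of degree less than $N$ pair to zero. The remainder, and each of its derivatives in $X$, is bounded by $t^{N+1}$ times a polynomial in $|X|$.

The limit is a nonzero distribution supported at $E_0$. It lies in $W$, because closed subspaces are weakly closed. By Theorem 1, the types of $W$ form a co-sparse set, which is a contradiction. ∎

## 6. A by-product: finite supports

Faifman asked whether a finitely supported distribution has spectrum of positive lower density. The computation (5) gives an analogue of the Donoho–Stark inequality [DS].

**Theorem 7.** *If the support of $f$ consists of $s\ge1$ points, then*

$$\liminf_{m\to\infty}\frac{|\operatorname{Spec}f\cap\Lambda(m)|}{|\Lambda(m)|}\ge\frac1s .$$

Equality holds for equal point masses at $s$ equally spaced lines in $\mathbb R^2$.

*Proof.* Write $f=\sum f_i$, with $f_i\neq0$ supported at $E_i$. Construct $\Delta_j$ and $\varphi_\lambda$ for $f_1$ as in Section 3.

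For a dense set of $g\in\mathrm{SO}(n)$, all $\Delta_j(gE_i)$ are nonzero and the numbers $\zeta_i=\Delta_1(gE_i)$ are distinct. To see this, it suffices by analyticity to show that none of these conditions fails identically. For nonvanishing, this follows from transitivity. For distinctness, suppose $\zeta_i\equiv\zeta_j$. Taking imaginary parts gives $x^T(P_{E_i}-P_{E_j})y=0$ for all orthonormal $x,y$. So $P_{E_i}-P_{E_j}$ is scalar. It has trace zero, so $i=j$.

Fix such a $g$ close to the identity. As in (5),

$$\langle f,\varphi_\lambda\circ g\rangle=\sum_iQ_i(\lambda)\,\varphi_\lambda(gE_i)$$

with polynomials $Q_i$, and $Q_1\ne0$ by continuity in $g$. Renumber so that the nonzero polynomials are $Q_1,\dots,Q_r$. Put $\varepsilon=(2,0,\dots,0)$ and

$$R(\lambda)=\det\big(\zeta_i^{\,t}\,Q_i(\lambda+t\varepsilon)\big)_{0\le t<r,\ 1\le i\le r}.$$

The top homogeneous part of $R$ is the product of those of the $Q_i$, times the Vandermonde determinant of the $\zeta_i$. So $R\ne0$.

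We have $\varphi_{\lambda+t\varepsilon}=\Delta_1^t\varphi_\lambda$ and $\varphi_\lambda(gE_i)\ne0$. Therefore, whenever $R(\lambda)\ne0$, at least one of $\lambda,\lambda+\varepsilon,\dots,\lambda+(r-1)\varepsilon$ lies in $\operatorname{Spec}f$. Each element of the spectrum arises in this way from at most $s$ values of $\lambda$. The count of zeros in Section 3 now gives

$$s\,|\operatorname{Spec}f\cap\Lambda(m)|\ge|\Lambda(m-s)|-O(m^{\kappa-1})=|\Lambda(m)|-O(m^{\kappa-1}).$$

Dividing by $|\Lambda(m)|$ proves the theorem. ∎
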